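\documentclass[12pt,a4paper]{article}
\usepackage{jheppub}

\title{Probing the $b\bar bh$ interaction at the LHC without fixing the Higgs width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The projected limit $|\alpha_b|<1.95$ on the bottom Yukawa modifier from $b\bar bh\to4b$ relies on a model for the total Higgs width. We remove that model by using interference. The subprocess $b\bar b\to h\to b\bar b$ interferes with gluon exchange at a relative strength $8\alpha_s/(3B_{b\bar b}\sin^2\theta)$, with no suppression by the bottom mass. Together with the gluon-fusion term, this produces a line-shape asymmetry that is independent of the width and sensitive to the sign of $\alpha_b$. A leading-order calculation with a parametrised detector and statistical errors only gives $-1.05<\alpha_b<1.54$ at $95\%$ C.L., for ${\cal L}=3000$ fb$^{-1}$ and $\sqrt s=13$ TeV. Independently, an extrapolation of the measured diphoton interference gives $|\alpha_b|<1.45$, and the two together give $|\alpha_b|<1.36$. Published interference projections correspond to $1.7$--$2.2$. Fits that restrict the width or the gauge couplings, or that use the far off-shell region, remain more precise than our limits.
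}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

The 125 GeV scalar~\cite{discovery} decays mostly into bottom quarks, yet the absolute strength of this interaction is hard to establish at a hadron collider. Every event rate involves the total width $\Gamma_h$, which may include decays that are not observed. We describe the interaction by the real factor
\begin{equation}
\alpha_b=\frac{y_b}{(y_b)_{\rm SM}},
\end{equation}
and ask how well it can be bounded when the other couplings and $\Gamma_h$ may all depart from the standard model (SM).

Konar, Mukhopadhyaya, Rahaman and Singh~\cite{Konar} studied $pp\to b\bar bh\to4b$ at the high-luminosity LHC (HL-LHC). With gradient boosting and statistical errors only, they obtained $|\alpha_b|<1.95$ at $95\%$ C.L. for 3000 fb$^{-1}$. Associated production has also been examined in Refs.~\cite{Pagani,Grojean}, and CMS has limited its rate to $3.7$ times the SM value~\cite{CMSbbh}. The shape of the Higgs $p_T$ spectrum is projected to give $-2\lesssim\alpha_b\lesssim4$~\cite{Cepeda}. None of these observables changes if all couplings are multiplied by a common factor and $\Gamma_h$ by its fourth power.

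Much tighter results follow if this well-known flat direction is closed by an assumption. With no new decays, the main couplings will be known to $1.6$--$3.6\%$~\cite{HLLHC}. One may instead bound the gauge couplings by theory~\cite{Duhrssen} or by electroweak precision data~\cite{Fischer}, or suppose that an inclusive jet selection catches the unknown decays~\cite{Harris}. The off-shell method~\cite{Caola} now gives $\Gamma_h=3.6^{+2.1}_{-1.6}$ MeV~\cite{ATLAScomb} and $5.1^{+2.0}_{-1.8}$ MeV~\cite{CMSoff}. It requires control of the amplitude far above the resonance, where new states can alter it~\cite{Englert,Logan}. In the models of Ref.~\cite{Stylianou} this weakens the width bound by up to a factor of about two.

Interference with the continuum near the resonance needs none of these assumptions. The idea was developed for $h\to\gamma\gamma$~\cite{DixonSiu,Martin,DixonLi}. The projected HL-LHC reach in $\Gamma_h/\Gamma_h^{\rm SM}$ is about $15$ from the mass shift~\cite{DixonLi} and $8$--$22$ from the rate~\cite{Campbell}. Along the flat direction this means upper limits of $1.7$--$2.2$ on $|\alpha_b|$. The measured limits are $\Gamma_h<92$ MeV from CMS~\cite{CMSgg} and $307$ MeV from ATLAS~\cite{ATLASgg}, the former corresponding to $|\alpha_b|<2.18$. These numbers and that of Ref.~\cite{Konar} are the ones we improve.

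We carry the idea of Dixon and Li~\cite{DixonLi} over to the $b\bar b$ final state. The gluon-initiated interference is known from heavy-quark production~\cite{Gaemers,Dicus}. The bottom-initiated one is the QCD analogue of a scalar resonance in Bhabha scattering~\cite{Kalinowski}, and similarly large effects occur for digluon resonances~\cite{MartinDigluon}. We are not aware of an earlier use of these terms to bound $\alpha_b$.

Section~\ref{sec:param} sets up the couplings and derives the interference terms. Section~\ref{sec:asym} obtains the reach of the $b\bar b$ line shape in closed form, and section~\ref{sec:diphoton} adds the diphoton channel. Section~\ref{sec:summary} contains our conclusions. No event simulation is used.

\section{The couplings and the interference terms}
\label{sec:param}

We take
\begin{equation}
{\cal L}_{\rm int}=-y\,h\bar bb+\kappa_g\frac{\alpha_s}{12\pi v}\,h\,G^a_{\mu\nu}G^{a\mu\nu}+\dots,
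\qquad y=\alpha_b\frac{m_b}{v},
\end{equation}
and choose the sign of $h$ so that $\kappa_g>0$. The sign of $\alpha_b$ is thus defined relative to the gluon coupling. The other vertices have their SM form with free real factors $\kappa_i$. The ratio $\gamma=\Gamma_h/\Gamma_h^{\rm SM}$ is also free, with $\Gamma_h^{\rm SM}=4.1$ MeV and $\Gamma_h$ well below the mass resolution. We assume that the couplings are constant, and that no other new state contributes, for masses of roughly $90$--$180$ GeV.

The signal strength for production mode $i$ and decay $f$ is $\mu_{i,f}=\kappa_i^2\kappa_f^2/\gamma$. Rates therefore determine
\begin{equation}\label{eq:invariants}
k\equiv\frac{\alpha_b^4}{\gamma}=\frac{\mu_{Wh,b\bar b}^2}{\mu_{Wh,WW}},
\qquad
r^2\equiv\frac{\kappa_g^2}{\alpha_b^2}=\frac{\mu_{gg,WW}}{\mu_{Wh,b\bar b}},
\end{equation}
but not $\alpha_b$ itself. The quantity $k$ is the enhancement factor of the $4b$ signal. The limit of Ref.~\cite{Konar} amounts to $k<5.39$, and becomes $|\alpha_b|<1.95$ only on setting $\gamma=0.4+0.6\,\alpha_b^2$.

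\paragraph{Bottom-initiated term.}
When the two spectator quarks of $gg\to b\bar bh$ are integrated over, the hard process is $b(p_1)\bar b(p_2)\to h\to b(p_3)\bar b(p_4)$. Let $z=\cos\theta$ in the partonic rest frame, $\hat t=-\hat s(1-z)/2$ and $D=\hat s-m_h^2+im_h\Gamma_h$. The $s$-channel gluon is a colour octet and does not interfere with $h$. The Higgs and $t$-channel gluon amplitudes, including their relative Fermi sign, are
\begin{align}
{\cal M}_h&=-\frac{y^2}{D}\,(\bar v_2u_1)(\bar u_3v_4)\,\delta_{21}\delta_{34},\\
{\cal M}_t&=-\frac{g_s^2}{\hat t}\,(\bar u_3\gamma^\mu u_1)(\bar v_2\gamma_\mu v_4)\,T^a_{31}T^a_{24}.
\end{align}
In $\sum{\cal M}_t{\cal M}_h^*$ the colour sum is ${\rm Tr}(T^aT^a)=4$. For massless spinors the spin sum is
\begin{equation}
{\rm Tr}\big[(\gamma\!\cdot\!p_3)\gamma^\mu(\gamma\!\cdot\!p_1)(\gamma\!\cdot\!p_2)\gamma_\mu(\gamma\!\cdot\!p_4)\big]
=16\,(p_1\!\cdot\!p_2)(p_3\!\cdot\!p_4)=4\hat s^2 .
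\end{equation}
Both Yukawa vertices lie on one trace, so no mass insertion is needed. We also have $\sum|{\cal M}_h|^2=36y^4\hat s^2/|D|^2$. Multiplying by the initial-state average $1/36$ and by $1/(32\pi\hat s)$ gives
\begin{equation}\label{eq:bb}
\frac{d\hat\sigma^{\rm res}_{b\bar b}}{dz}=\frac{y^4\hat s}{32\pi|D|^2},
\qquad
\frac{d\hat\sigma^{\rm int}_{b\bar b}}{dz}=-\frac{2\alpha_sy^2}{9(1-z)}\,{\rm Re}\frac1D .
\end{equation}
Either proton may supply the quark, and symmetrising in $z$ turns $1/(1-z)$ into $1/(1-z^2)$.

Put $x=\ln(\sqrt{\hat s}/m_h)$. Near a narrow pole, $1/|D|^2\to\pi\delta(x)/(2m_h^3\Gamma_h)$ and ${\rm Re}(1/D)\to{\rm P}\,1/(2m_h^2x)$, where P is the principal value. With the branching ratio $B_{b\bar b}=3y^2m_h/(8\pi\Gamma_h)$, the sum of the two terms in Eq.~(\ref{eq:bb}) is proportional to
\begin{equation}\label{eq:eta}
\delta(x)-\eta\,{\rm P}\frac1{\pi x},
\qquad
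\eta=\frac{8\alpha_s}{3B_{b\bar b}\sin^2\theta}.
\end{equation}
For $\alpha_s=0.125$ and $B_{b\bar b}=0.58$ this is $\eta=0.57/\sin^2\theta$. Convolution with ${\rm P}\,1/(\pi x)$ is the Hilbert transform, which preserves the $L^2$ norm. Hence $\eta$ is the ratio of the norms of the smeared interference and the smeared peak, at any resolution. A calculation of cross section times branching ratio omits this term.

\paragraph{Gluon-initiated term.}
For a point-like $hgg$ vertex and to leading power in $m_b^2/\hat s$, the interference of Ref.~\cite{Dicus} and the QCD continuum are
\begin{align}
\frac{d\hat\sigma^{\rm int}_{gg}}{dz}&=-\frac{\kappa_g\alpha_b\,\alpha_s^2m_b^2}{96\pi v^2(1-z^2)}\,{\rm Re}\frac1D,\label{eq:gg}\\
\frac{d\hat\sigma^{\rm QCD}_{gg}}{dz}&=\frac{\pi\alpha_s^2}{96\hat s}F(z),
\qquad F(z)=\frac{(1+z^2)(7+9z^2)}{1-z^2}.\label{eq:qcd}
\end{align}
The size of Eq.~(\ref{eq:gg}) can be checked directly. Two helicity configurations contribute, each with colour factor $4$. In each, the resonant amplitude has modulus $\kappa_g\alpha_s|y|\hat s^{3/2}/(6\pi v|D|)$ and the continuum one has modulus $8g_s^2m_b/[\sqrt{\hat s}\,(1-z^2)]$. Twice their product, summed and divided by $256\times32\pi\hat s$, reproduces the coefficient.

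\paragraph{Hadronic normalisation.}
Let $\Phi_i=\tau\,dL_i/d\tau$ be the parton luminosities, so that $d\sigma/dx\,dz=2\Phi_i\,d\hat\sigma/dz$. At $x=0$ we eliminate them in favour of the SM production cross sections
\begin{equation}
\sigma_g=\frac{\alpha_s^2\,\Phi_g}{576\pi v^2},
\qquad
\sigma_b=\frac{\pi m_b^2\,\Phi_b}{6v^2m_h^2}.
\end{equation}
Around $x=0$ we approximate the luminosities by a common power law, so that the continuum falls as $e^{-px}$. Using $2\hat s/(\hat s-m_h^2)=1+\coth x$, Eqs.~(\ref{eq:bb}), (\ref{eq:gg}) and (\ref{eq:qcd}) give
\begin{equation}\label{eq:master}
\frac{d\sigma}{dx\,dz}=e^{-px}\left[R\,B_0F(z)+S(z)\,\delta(x)-\frac{A\,X}{1-z^2}\,\big(1+{\rm P}\coth x\big)\right],
\end{equation}
where
\begin{gather}
B_0=\frac{12\pi^2v^2}{m_h^2}\,\sigma_g,\qquad
A_g=\frac{6m_b^2}{m_h^2}\,\sigma_g,\qquad
A_b=\frac{4\alpha_s}{3\pi}\,\sigma_b,\\
A=A_g+A_b,\qquad
X=\frac{A_g\,\kappa_g\alpha_b+A_b\,\alpha_b^2}{A}.\label{eq:X}
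\end{gather}
The factor $R$ allows for backgrounds other than $gg\to b\bar b$, namely quark-initiated processes, $Z\to b\bar b$ and mistagged jets. Higgs contributions to mistagged events are neglected. The function $S(z)$ contains the peak, including the effect of any absorptive part of the $hgg$ vertex, and we leave it arbitrary. The width appears only in $S(z)$. The SM has $X=1$.

Table~\ref{tab:inputs} lists the numerical values. The gluon-fusion cross section falls roughly as $m_h^{-2}$ near 125 GeV~\cite{YR4}. With the factor $1/\hat s$ in Eq.~(\ref{eq:qcd}), this gives $p\simeq4$.

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c||c|c|c|}\hline
$\alpha_s$ & $m_b$ & $\sigma_g$ & $\sigma_b$ & $B_0$ & $A_g$ & $A_b$\\ \hline
$0.125$ & $2.96$ GeV & $15$ pb & $0.48$ pb & $6.88$ nb & $50.5$ fb & $25.5$ fb\\ \hline
\end{tabular}
\caption{\label{tab:inputs}Inputs and derived coefficients at 13 TeV, for $m_h=125$ GeV and $v=246$ GeV. The values of $\alpha_s$ and $m_b$ are $\overline{\rm MS}$ values at the scale $m_h/2$. The cross section $\sigma_g$ is the leading-order (LO) one~\cite{Anastasiou}. The $b\bar b$ luminosity is normalised to the inclusive $b\bar bh$ cross section~\cite{YR4}.}
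\end{table}

\section{Analysis based on a line-shape asymmetry}
\label{sec:asym}

We select two $b$-tagged jets with $|z|<0.8$ and make no demand on the spectators. At LO both jets then have $p_T>20$ GeV for all masses above 67 GeV. The detector is described by a constant efficiency $\epsilon$ and by a Gaussian $G$ of width $\rho$, which smears $x$ into the measured value $x'$. Our reference values are
\begin{equation}\label{eq:ref}
\epsilon=0.5,\qquad \rho=0.10,\qquad R=2 .
\end{equation}
This $\epsilon$ corresponds to $80\%$ tagging per jet and $80\%$ rapidity acceptance. All three values are assumptions, and we vary them below.

Completing the square shows that, for any $f$,
\begin{equation}\label{eq:smear}
\int dx\,e^{-px}f(x)\,G(x'-x)=c\,e^{-p\xi}\,(f*G)(\xi),
\qquad \xi=x'-p\rho^2,\quad c=e^{-p^2\rho^2/2}.
\end{equation}
Each term in the bracket of Eq.~(\ref{eq:master}) thus keeps its parity when expressed in $\xi$. We define the asymmetry
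\begin{equation}\label{eq:T}
T=-\sum_{\rm events}\frac{e^{p\xi}\,w(\xi)}{(1-z^2)F(z)},
\qquad w(\xi)=\xi\,e^{-\xi^2/4\rho^2}.
\end{equation}
Since $w$ is odd, the continuum and the peak drop out of $\langle T\rangle$, whatever their normalisations and angular distributions. Only the $\coth x$ term remains:
\begin{equation}
\langle T\rangle={\cal L}\epsilon\,c\,A\,X\,J\int dx\,(w*G)(x)\coth x,
\qquad J=\int_{-0.8}^{0.8}\frac{dz}{(1-z^2)^2F(z)} .
\end{equation}
Partial fractions give
\begin{equation}
J=2\left[\frac{{\rm artanh}\,z}{32}-\frac{\arctan z}{4}+\frac{27}{32\sqrt7}\arctan\frac{3z}{\sqrt7}\right]_{z=0.8}=0.201 .
\end{equation}
The convolution is $(w*G)(x)=(2/3)^{3/2}\,x\,e^{-x^2/6\rho^2}$. As $x\coth x\ge1$,
\begin{equation}\label{eq:mean}
\frac{\partial\langle T\rangle}{\partial X}\ge{\cal L}\epsilon\,c\,A\,J\,\frac{4\sqrt\pi}{3}\,\rho .
\end{equation}
We use the right-hand side, which is low by about $\rho^2=1\%$. A difference between the slopes of the two luminosities would also enter only at relative order $\rho^2$.

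The Poisson variance of $T$ is the expected sum of the squared weights. The Higgs terms change it by less than $10^{-3}$, so
\begin{align}
{\rm Var}\,T&={\cal L}\epsilon\,c\,R\,B_0\,J\int d\xi\,w(\xi)^2e^{p\xi}\nonumber\\
&={\cal L}\epsilon\,c\,R\,B_0\,J\,\sqrt{2\pi}\,\rho^3\,(1+p^2\rho^2)\,e^{p^2\rho^2/2}.\label{eq:var}
\end{align}
Dividing the square of Eq.~(\ref{eq:mean}) by Eq.~(\ref{eq:var}) gives the significance $Z_0$ per unit of $X$:
\begin{equation}\label{eq:Z0}
Z_0^2=\frac{8\sqrt{2\pi}}{9}\;\frac{{\cal L}\epsilon}{R}\;\frac{A^2J}{B_0\,\rho}\;\frac{e^{-p^2\rho^2}}{1+p^2\rho^2}.
\end{equation}
For ${\cal L}=3000$ fb$^{-1}$ and Eq.~(\ref{eq:ref}), the four factors are $2.228$, $7.5\times10^5$ pb$^{-1}$, $1.69\times10^{-6}$ pb and $0.735$. Hence $Z_0^2=2.07$ and $Z_0=1.44$.

If the data follow the SM, the expected $95\%$ C.L. region is $Z_0|X-1|<1.96$, that is $-0.361<X<2.361$. To turn this into a bound on $\alpha_b$ we need one more measurement, the width-independent ratio $r^2$ of Eq.~(\ref{eq:invariants}). For SM data $|r|=1$. Eq.~(\ref{eq:X}) then gives $X=\alpha_b^2$ for $\alpha_b>0$ and $X=-0.329\,\alpha_b^2$ for $\alpha_b<0$. Therefore
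\begin{equation}\label{eq:result}
-1.05<\alpha_b<1.54\qquad(95\%\ \text{C.L., with }\Gamma_h\text{ free}).
\end{equation}
Changing $|r|$ by $10\%$ moves the ends at most to $-1.17$ and $1.59$. The point $\alpha_b=-1$, which has the same $\mu_{i,f}$ as the SM, lies at $1.9\,\sigma$.

The limit $1.95$ of Ref.~\cite{Konar} is set against the background alone. With the SM signal present in the data, as in Eq.~(\ref{eq:result}), it would read $k<6.39$, or $|\alpha_b|<2.10$.

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}\hline
Scenario & $\epsilon$ & $\rho$ & $R$ & $Z_0$ & $\alpha_b$ at $95\%$ C.L.\\ \hline\hline
Reference & $0.5$ & $0.10$ & $2$ & $1.44$ & $[-1.05,\,1.54]$\\ \hline
Lower tagging efficiency & $0.3$ & $0.10$ & $2$ & $1.12$ & $[-1.52,\,1.66]$\\ \hline
Doubled background & $0.5$ & $0.10$ & $4$ & $1.02$ & $[-1.68,\,1.71]$\\ \hline
Lower efficiency, poorer resolution & $0.3$ & $0.15$ & $2$ & $0.76$ & $[-2.19,\,1.89]$\\ \hline
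\end{tabular}
\caption{\label{tab:reach}Reach of the $b\bar b$ asymmetry from Eq.~(\ref{eq:Z0}), at LO with ${\cal L}=3000$ fb$^{-1}$, $|r|=1$ and statistical errors only.}
\end{table}

Table~\ref{tab:reach} shows the dependence on the detector assumptions. The value $\epsilon=0.3$ corresponds to about $62\%$ per jet, which is what the LO signal yield of Ref.~\cite{Konar} implies. The upper limit stays below $1.95$ whenever $Z_0>0.70$. The lower limit is more fragile, and in the last row it is weaker than $-1.95$.

We have not computed QCD corrections. A customary estimate scales the interference by the geometric mean of the signal and background $K$-factors~\cite{Hespel}. The background factor then cancels in $Z_0$, and $A_g$ is effectively multiplied by $\sqrt{48.6/15}=1.8$, where $48.6$ pb is the full gluon-fusion cross section~\cite{Anastasiou}. This would give $Z_0=2.2$ and $0.3<\alpha_b<1.4$, excluding the negative sign. It is only an estimate, and our quoted results do not use it.

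Like Ref.~\cite{Konar}, we have ignored triggers and systematic errors. The demands are more severe here, in three ways.
\begin{itemize}
\item The sample has about $5\times10^{11}$ events in $|x|<0.35$, so it must be recorded at trigger level.
\item The odd part of the background shape, including the tail of the $Z$ peak, must be controlled to about $10^{-6}$. The corresponding figure for the $7\times10^7$ background events of Ref.~\cite{Konar} is about $10^{-4}$.
\item A displacement $\delta$ of the peak in $x$ imitates the interference. For $S(z)=S_0/2$ it changes $\langle T\rangle$ by $-{\cal L}\epsilon c\,(S_0/2)J_1(2/3)^{3/2}\delta$, where $J_1=\int dz/[(1-z^2)F]=0.161$. With the full rate $S_0\simeq28$ pb this is $|\Delta X|\simeq340\,|\delta|$. The peak position, including the effect of any asymmetry in the detector response, must therefore be known to $0.2\%$.
\end{itemize}
We have not shown that these demands can be met. Eq.~(\ref{eq:result}) is the statistical reach of the channel within the stated model.

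\section{Analysis including the diphoton line shape}
\label{sec:diphoton}

A second route to $\alpha_b$ is free of these three difficulties. The diphoton analyses measure $\lambda=\sqrt\gamma$ with the peak rate left free, and Eq.~(\ref{eq:invariants}) gives
\begin{equation}\label{eq:link}
\alpha_b^2=\sqrt k\,\lambda .
\end{equation}
CMS finds $\hat\lambda=-3.6^{+2.5}_{-2.4}$ with 138 fb$^{-1}$~\cite{CMSgg}. The ATLAS best fit is $\Gamma_h=13$ MeV~\cite{ATLASgg}, or $\hat\lambda=1.78$.

The line shape is linear in $\lambda$, so we approximate each estimate by a Gaussian of width $\sigma_\lambda$ and set the limit
\begin{equation}\label{eq:rule}
\lambda<\max(\hat\lambda,0)+1.96\,\sigma_\lambda .
\end{equation}
For a Gaussian estimate this rule covers at least $97.5\%$ of the time, and it gains nothing from a fluctuation below zero. For CMS we use the quoted error, $\sigma_\lambda=2.45$. For ATLAS we fix $\sigma_\lambda=3.5$ from the observed limit. Table~\ref{tab:diphoton} shows that the other three published limits are then reproduced within $3\%$.

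\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}\hline
 & & & \multicolumn{2}{c|}{Limit on $\Gamma_h$ (MeV)} & Limit on\\ \cline{4-5}
 & $\hat\lambda$ & $\sigma_\lambda$ & Eq.~(\ref{eq:rule}) & Published & $|\alpha_b|/k^{1/4}$\\ \hline\hline
CMS & $-3.6$ & $2.45$ & $95\ (138)$ & $92\ (138)$ & $2.19$\\ \hline
ATLAS & $1.78$ & $3.5$ & $306\ (253)$ & $307\ (258)$ & $2.94$\\ \hline
Combined & $-1.83$ & $2.01$ & $63\ (100)$ & -- & $1.98$\\ \hline
\end{tabular}
\caption{\label{tab:diphoton}Observed (expected) Run 2 limits from diphoton interference. The expected limits use $\hat\lambda=1$.}
\end{table}

The inverse-variance average of the two results gives
\begin{equation}\label{eq:now}
\Gamma_h<63\ {\rm MeV},\qquad |\alpha_b|<1.98\,k^{1/4}.
\end{equation}
The measured rates are compatible with the SM~\cite{ATLAScomb,CMScomb}, where $k=1$, and raising $k$ by $30\%$ would raise the limit by only $7\%$. Eq.~(\ref{eq:now}) is approximate, because we have neither used the full likelihoods nor correlated the theory errors. The CMS template omits higher-order corrections that increase the interference~\cite{CMSgg}, which tends to make the limit conservative.

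For the HL-LHC we take one experiment and scale the whole CMS error with luminosity, obtaining $\sigma_\lambda=2.45\sqrt{138/3000}=0.525$. This assumes that the errors on the photon response fall along with the statistical ones. We add a $10\%$ normalisation error on $\alpha_b^2$. It combines the $7\%$ that CMS assigns to the interference with an assumed $7\%$ on $\sqrt k$. For SM data, Eq.~(\ref{eq:link}) then gives
\begin{equation}
\chi^2_{\gamma\gamma}=\frac{(\alpha_b^2-1)^2}{0.276+0.01\,\alpha_b^4}.
\end{equation}
This reaches $3.84$ at $\alpha_b^2=2.11$, so that $|\alpha_b|<1.45$. The limit stays below $1.95$ as long as $\sigma_\lambda<1.37$, which is $2.6$ times the scaled error.

The $b\bar b$ and $\gamma\gamma$ samples are disjoint, so we may add
\begin{equation}
\chi^2=\chi^2_{\gamma\gamma}+Z_0^2\,(X-1)^2 .
\end{equation}
With $Z_0^2=2.07$, the largest solution of $\chi^2=3.84$ is $\alpha_b^2=1.85$ for positive $\alpha_b$ and $\alpha_b^2=1.09$ for negative $\alpha_b$. Hence
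\begin{equation}\label{eq:final}
-1.04<\alpha_b<1.36\qquad(95\%\ \text{C.L., with }\Gamma_h\text{ free}).
\end{equation}
Along the flat direction this corresponds to $\Gamma_h<3.4\,\Gamma_h^{\rm SM}$.

\section{Summary and conclusions}
\label{sec:summary}

The rate of $b\bar bh\to4b$ measures $\alpha_b^4/\Gamma_h$, and so gives no bound on $\alpha_b$ if the width is free. Its hard subprocess also interferes with QCD, at more than half the size of the peak. This term is proportional to $\alpha_b^2$ and involves neither the width nor any other Higgs coupling. The accompanying gluon-fusion term is linear in $\alpha_b$ and carries its sign.

An asymmetry that isolates the two terms, together with one ratio of rates, gives $-1.05<\alpha_b<1.54$ at 3000 fb$^{-1}$. The diphoton line shape independently gives $|\alpha_b|<1.45$, and the combination gives $|\alpha_b|<1.36$. These limits are tighter than the $1.95$ of Ref.~\cite{Konar} at the same energy and luminosity, and they do without its model for the width. They are also tighter than the $1.7$--$2.2$ implied by the published interference projections. With present data, our approximate combination lowers the on-shell width limit from 92 MeV to about 63 MeV.

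The improvement is confined to this class of assumptions. We do not surpass the off-shell and global fits listed in section~\ref{sec:intro}, which fix $|\alpha_b|$ at about the $10\%$ level wherever their additional assumptions hold. The diphoton results apply an existing method to existing measurements. The $b\bar b$ result is a leading-order statistical projection, and its detector model is simpler than that of Ref.~\cite{Konar}. The natural next step is a next-to-leading-order calculation of the interference with tagged spectator quarks, which would enrich the bottom-initiated term.

\end{document}
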